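# Cube complexes and the classification of sequential effect algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which effect algebras of finite rank admit a $\sigma$-continuous sequential product in the sense of Gudder and Greechie, without assuming convexity. Up to a finite Boolean factor, they are exactly those obtained by placing Euclidean Jordan algebras at the vertices of a CAT(0) cube complex and gluing them along corners, with squares corresponding to orthogonality. Every finite CAT(0) cube complex occurs. In arbitrary rank we prove a local version: if the unit of a $\sigma$-sequential effect algebra has a half, then each finite subset lifts to a finite cube complex of maximal convex subalgebras. As applications, we show that in finite rank the axioms imply Tsirelson's bound, and we construct a sequential effect algebra from eight real qutrits whose sharp effects have no Hilbert space representation.

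## 1 Introduction

When a yes-no measurement $a$ on a quantum system is followed by a second one $b$, the event that both succeed is described by the effect $a\circ b=\sqrt a\,b\sqrt a$. Gudder and Greechie [6] isolated five algebraic properties of this operation and called an effect algebra with such a product a *sequential effect algebra* (SEA). Their axioms mention neither vector spaces nor real numbers. The basic question is how much of quantum theory they contain: which effect algebras carry a sequential product?

Two cases are understood. A SEA without infinite chains is Boolean [6, 12]. At the other end, van de Wetering developed a spectral theory for *convex* $\sigma$-SEAs [15], and showed that a finite-dimensional one with a continuous product is the unit interval of a Euclidean Jordan algebra [16].

Convexity does not follow from the axioms, since horizontal sums of quantum systems are again SEAs [6]. Westerbaan, Westerbaan and van de Wetering [14] split every normal SEA into a Boolean part, a convex part and a *purely almost-convex* part. They showed that the third part is a union of convex subalgebras, but remarked that it appears to have no easily visible structure or classification.

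The goal of this paper is to supply that structure. Informally:

> Apart from a Boolean factor, a sequential effect algebra is glued from convex pieces, one for each solution of $x+x=1$.
>
> - In finite rank these solutions are the vertices of a CAT(0) cube complex, and the pieces are Euclidean Jordan algebras glued along its edges.
> - Conversely, every effect algebra of finite rank glued in this way has a normal sequential product.
> - In arbitrary rank, every finite configuration of effects occurs in a finite cube complex of convex pieces.

**Note:** The precise statements are Theorems 5.5 and 4.4. The result in arbitrary rank is only local. We prove no converse to it, and we do not identify the convex pieces of infinite rank.

The use of halves to find convex subalgebras comes from [14]. The new point is that the maps $a\mapsto p\circ a$, for $p$ sharp, prevent these subalgebras from forming essential loops. Our arguments for this resemble Stallings folding [11] and the cubulation of hulls in [2], but use no results from those papers.

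Section 2 gives the definitions, and Section 3 treats halves and gluing. Section 4 extracts the cube complex from a sequential product, and Section 5 goes the other way. Section 6 contains the applications. The appendix extends the theorem of [16] to the convex pieces that arise here.

## 2 Definitions

An *effect algebra* [5] is a set with a commutative and associative partial addition, a zero $0$ and an element $1$, such that each $a$ has a unique complement $a^\perp$ with $a+a^\perp=1$, and only $0$ can be added to $1$. We write $a\perp b$ when $a+b$ is defined, and $a\le b$ when $a+c=b$ for some $c$.

**Definition 2.1.** An effect $p$ is *sharp* if $0$ is the only effect below both $p$ and $p^\perp$. An effect algebra has *finite rank* if it has no infinite chain of sharp effects. A *half* of $a$ is an effect $u$ with $u+u=a$. A half of $1$ is simply called a half.

**Definition 2.2** [6]. A *SEA* is an effect algebra with a total operation $\circ$ satisfying the following, where $a\mid b$ means $a\circ b=b\circ a$.

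- (S1) $a\circ(b+c)=a\circ b+a\circ c$ when $b\perp c$.
- (S2) $1\circ a=a$.
- (S3) If $a\circ b=0$, then $b\circ a=0$.
- (S4) If $a\mid b$, then $a\mid b^\perp$ and $a\circ(b\circ c)=(a\circ b)\circ c$ for all $c$.
- (S5) If $c\mid a$ and $c\mid b$, then $c\mid a\circ b$, and $c\mid a+b$ when $a\perp b$.

It is a *$\sigma$-SEA* if decreasing sequences have infima, $b\circ\bigwedge a_i=\bigwedge b\circ a_i$, and $b\mid\bigwedge a_i$ whenever $b\mid a_i$ for all $i$. It is *normal* if the same holds for decreasing nets. It is *convex* if it has a biadditive action of the multiplicative monoid $[0,1]$.

As in [15], we allow infinite-dimensional spin factors. Thus a *Euclidean Jordan algebra* (EJA) is a finite direct sum of finite-dimensional formally real Jordan algebras and spin factors. It has a faithful linear trace $\operatorname{tr}$ with value $1$ on minimal projections, so bounded monotone nets converge in norm. Its unit interval is a normal SEA under the *standard product* $a\circ b=Q_{\sqrt a}\,b$ [15, 17].

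A cube complex, of any dimension, is *CAT(0)* exactly when it is simply connected and its vertex links are flag simplicial complexes [7]. We work with the graph metric on its vertices and use the following standard facts [3, 8, 9].

- (X1) Any edge path can be turned into any geodesic with the same ends by deleting backtracks and pushing across squares. Any three vertices have a unique *median*, which lies on a geodesic between each two of them.
- (X2) A *hyperplane* is a class of edges under the equivalence relation generated by being opposite in a square. It separates the complex into two sides, and a geodesic crosses it at most once. Two edges at a vertex span a square exactly when their hyperplanes cross.
- (X3) Finitely many pairwise intersecting convex sets have a common vertex. The convex hull of a finite set is finite.
- (X4) A vertex $y$ has a unique nearest vertex in a nonempty convex set $A$, its *gate*. The gate lies on a geodesic from $y$ to each vertex of $A$. The gates of the two ends of an edge either coincide or span an edge of the same hyperplane.

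For a sharp effect $p$ in a SEA put
$$W(p)=\{a\;;\;p\le a\text{ or }p\le a^\perp\}.$$
These are the effects whose outcome is certain when $p$ holds. They form a subalgebra isomorphic to $\{0,1\}\times[0,p^\perp]$. If $q\le p$, then $W(p)\subseteq W(q)$.

**Definition 2.3.** A *cubing* is a CAT(0) cube complex $X$ with the following data. Each vertex $x$ carries a convex $\sigma$-SEA $E_x$. Each oriented edge $xy$ carries a nonzero sharp *label* $p_{xy}\in E_x$ and an effect algebra isomorphism $t_{xy}:W(p_{xy})\to W(p_{yx})$, with $t_{xy}(p_{xy})=p_{yx}$ and $t_{yx}=t_{xy}^{-1}$. We require:

- (C1) Distinct edges $xy$ and $xz$ span a square if and only if $p_{xy}\perp p_{xz}$.
- (C2) If $w$ is the fourth vertex of that square, then $t_{xy}(p_{xz})=p_{yw}$, and $t_{yw}t_{xy}=t_{zw}t_{xz}$ on $W(p_{xy})\cap W(p_{xz})$.

It is a *Jordan cubing* if each $E_x$ is the unit interval of an EJA. We write $E(X)$ for the disjoint union of the $E_x$ modulo the identifications $t_{xy}$. Two elements are summable if they have summable representatives at a common vertex, and their sum is computed there.

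Proposition 3.8 shows that $E(X)$ is an effect algebra.

**Example 2.4.** A single edge with label $1$ gives a horizontal sum, and a product of complexes gives a direct product. Two qutrits joined by an edge whose label has rank two give an algebra of neither kind.

**Example 2.5.** Every finite CAT(0) cube complex underlies a Jordan cubing. Let $\Omega$ be the set of pairs $\{e,f\}$ of hyperplanes that do not cross, including $e=f$. Put $[0,1]^\Omega$ at each vertex, label the edges of $e$ by the indicator function of the pairs containing $e$, and let each $t_{xy}$ be the identity. Two labels are orthogonal exactly when their hyperplanes cross.

## 3 Basic propositions

We use the following facts without further reference.

**Proposition 3.1** [6, 14, 15]. *Let $E$ be a $\sigma$-SEA and let $p$ be sharp.*

1. *$a\circ b\le a$. An effect is sharp exactly when it is idempotent.*
2. *$a\le p\iff p\circ a=a\iff p^\perp\circ a=0$, and $p\le a\iff p\circ a=p$. In both cases $a\mid p$.*
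3. *The corner $[0,p]$ is a $\sigma$-SEA, closed under the sums that exist in $E$. Finitely many pairwise orthogonal sharp effects have a sharp sum.*
4. *Commutants are sub-$\sigma$-SEAs. The floor $\lfloor a\rfloor=\bigwedge a^n$ is the largest sharp effect below $a$.*

Sharp effects $p,q$ have the meet $p\wedge q=\lfloor p\circ q\rfloor$. Indeed, a sharp $r\le p$ satisfies $r\circ(p\circ q)=r\circ q$, so it lies below $p\circ q$ exactly when it lies below $q$.

### 3.1 Halves

A normal SEA is the product of a complete Boolean algebra and a SEA that has a half [14]. Here is the version we need for $\sigma$-SEAs.

**Lemma 3.2.** *A $\sigma$-SEA of finite rank is isomorphic to $\{0,1\}^m\times E'$, where $E'$ has a half.*

*Proof.* Let $p$ be a minimal nonzero sharp effect. If $[0,p]=\{0,p\}$, then $p\circ a\in\{0,p\}$ for all $a$, so $p$ is central.

Otherwise we use von Neumann's trick for making a fair coin. Take $0<a<p$ and put $b=a\circ(p-a)$, which is nonzero. Expanding $(a+(p-a))^2$ gives $p=2b+c$ with $c=a^2+(p-a)^2$. As $c<p$, we have $\lfloor c\rfloor=0$. The effects $u_n=\sum_{i<n}c^i\circ b$ satisfy $2u_n=p-c^n$, so their supremum is a half of $p$.

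The effects of the first kind are pairwise orthogonal, hence finite in number, and they split off a factor $\{0,1\}^m$. The complement of their sum is a finite sum of effects of the second kind. ∎

For the rest of Sections 3.1 and 3.2, $E$ is a $\sigma$-SEA with a half. If $x$ is a half, then $a\circ x$ is a half of $a$. The commutant $E_x=\{a\;;\;a\mid x\}$ is called the *piece* of $x$.

**Lemma 3.3.** *The piece $E_x$ is a convex $\sigma$-SEA. It equals $\{2u\;;\;u\le x\}$ and contains $[0,x]$. Every finite summable family lies in a piece.*

*Proof.* If $a\mid x$, then $a\circ x=x\circ a\le x$ is a half of $a$. Conversely, let $u\le x$. Then $u$ commutes with $2u$, and $x-u$ commutes with $2(x-u)=(2u)^\perp$. Hence $2u\mid x$. Since a half of $u$ is also below $x$, we get $u\in E_x$.

If $a_1+\dots+a_n=1$, choose halves $u_i$ of $a_i$. Then $\sum u_i$ is a half whose piece contains each $a_i$.

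Finally, $x^{n+1}$ is a half of $x^n$, and $\bigwedge x^n=0$. Thus $m2^{-n}\mapsto mx^n$ is an additive and multiplicative map from the dyadic numbers in $[0,1]$ to the centre of $E_x$. Taking suprema extends it to $[0,1]$. Multiplication by these central effects is the convex action. ∎

Every convex subalgebra lies in the piece of its element $\frac12 1$. A piece contains only one half, since commuting halves satisfy $x=2(x\circ y)=y$. So the pieces are the maximal convex subalgebras.

**Lemma 3.4.** *Two halves of $a$ can be written as $k+c$ and $k'+c$, where $k$ and $k'$ are halves of $\lfloor a\rfloor$.*

*Proof.* Fix a half $w$ of $a^\perp$, and let $u$ be any half of $a$. Then $u\mid a$. By Lemma 3.3, $u$ commutes with the half $u+w$, hence with $w$. Therefore
$$u\circ a^\perp=2(u\circ w)=2(w\circ u)=w\circ a$$
does not depend on $u$. Neither does $u\circ(1-a^n)=\sum_{i<n}a^i\circ(u\circ a^\perp)$, nor its supremum $c=u\circ\lfloor a\rfloor^\perp$. The remainder $u\circ\lfloor a\rfloor=\lfloor a\rfloor\circ u$ is a half of $\lfloor a\rfloor$. ∎

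### 3.2 Moves

**Definition 3.5.** Let $p$ be sharp. Halves $x,y$ are related by a *move with label $p$*, written $x\sim_p y$, if $x=k+l$ and $y=k'+l$ for halves $k,k'$ of $p$ and a half $l$ of $p^\perp$.

The same definition applies in any corner. Adding a fixed half of $p^\perp$ turns a move in $[0,p]$ into a move in $E$.

**Lemma 3.6.** *Let $x,y$ be halves and let $p,q$ be sharp.*

1. *A decomposition $x=k+l$ as above exists exactly when $p\in E_x$, and then $k=p\circ x$ and $l=p^\perp\circ x$. In particular $\sim_p$ is transitive. If $x\sim_p y$, then $E_x\cap W(p)=E_y\cap W(p)$.*
2. *If $p\in E_x$, $q\le p$ and $x\sim_q y$, then this move comes from a move in $[0,p]$. In particular $x\sim_p y$.*
3. *If $x\sim_q y$, then $p\circ x\sim_{p\wedge q}p\circ y$ in $[0,p]$.*
4. *If $a\in E_x\cap E_y$, then $x\sim_{\lfloor a\rfloor}z\sim_{\lfloor a^\perp\rfloor}y$ for some $z$.*

*Proof.* (1) A decomposition gives $p=2k\in E_x$, and multiplying by $p$ and $p^\perp$ identifies $k$ and $l$. Conversely, $p\mid x$ gives $x=p\circ x+p^\perp\circ x$. An effect below $p^\perp$ lies in $E_x$ exactly when it has a half below $l$, which gives the last claim.

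For (2) and (3), write $x=k+l$ and $y=k'+l$ with $k,k'$ halves of $q$.

(2) From $x=p\circ x+p^\perp\circ x$ we get $l=p\circ l+p^\perp\circ l$. The required move goes from $k+p\circ l$ to $k'+p\circ l$.

(3) Both $p\circ k$ and $p\circ k'$ are halves of $p\circ q$. Apply Lemma 3.4.

(4) We have $x=a\circ x+a^\perp\circ x$, and likewise for $y$. By Lemma 3.4, $z=a\circ y+a^\perp\circ x$ works. ∎

### 3.3 The effect algebra of a cubing

Let $X$ be a cubing. For $a\in E(X)$, let $X_a$ be the set of vertices at which $a$ has a representative. By (C2), all edges of a hyperplane have the same label in $E(X)$.

**Lemma 3.7.**

1. *Each $E_x\to E(X)$ is injective, and each $X_a$ is convex. An edge with label $p$ that starts in $X_a$ stays in $X_a$ exactly when $a\in W(p)$.*
2. *Two vertices of $X_a$ are joined by a geodesic on which the labels below $a^\perp$ come first and the labels below $a$ come last.*

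*Proof.* (1) Suppose the maps $t$ transport an effect along two consecutive sides of a square. By (C2) they also transport it along the other two, with the same result. By (X1), transport along any path can therefore be replaced by transport along any geodesic with the same ends. All three claims follow.

(2) Every label on a geodesic in $X_a$ is below $a$ or below $a^\perp$. Consecutive labels of different kinds are orthogonal, so by (C1) they can be exchanged across a square. ∎

**Proposition 3.8.** *$E(X)$ is an effect algebra. Sums, complements, order and sharpness can be computed at any vertex containing the effects involved.*

*Proof.* The set $X_a\cap X_b$ is convex, and the maps $t$ are isomorphisms of subalgebras. So sums, complements and order do not depend on the vertex.

Only associativity needs an argument. Let $s=a+b$ and $s\perp c$. Join a vertex of $X_a\cap X_b$ to a vertex of $X_s\cap X_c$ by a geodesic in $X_s$, sorted as in Lemma 3.7(2). Then $a$ and $b$ can be transported forwards along the edges with labels below $s^\perp$, and $c$ backwards along those with labels below $s$. So all three lie at one vertex, where associativity holds.

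If $a\in W(p)$, every effect below both $a$ and $a^\perp$ is below $p^\perp$. Hence sharpness is preserved along edges. An effect of $E(X)$ below $a$ and $a^\perp$ shares a vertex with them, so sharpness in $E(X)$ is sharpness at the vertices. ∎

**Note:** By (X3), a finite chain lies at a single vertex. Thus $E(X)$ has finite rank whenever $X$ is a Jordan cubing whose algebras have bounded rank.

## 4 Structure of sequential effect algebras

Throughout this section $E$ is a $\sigma$-SEA with a half.

### 4.1 The complex of halves

Define a cube complex $K$ whose vertices are the halves. It has one edge with label $p$ between distinct $x$ and $y$ whenever $x\sim_p y$.

Suppose $n$ edges at $x$ have pairwise orthogonal labels $p_i$. Then $x=\sum p_i\circ x+l$, where $l$ is a half of $1-\sum p_i$, and the $i$th edge replaces the summand $p_i\circ x$. Making any subset of these replacements gives $2^n$ distinct halves, which we fill with a cube.

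By construction the links of $K$ are flag. The complex is connected, since $x\sim_1 y$ always holds. With the pieces at the vertices and the identity maps of Lemma 3.6(1) on the edges, $K$ satisfies (C1) and (C2). It lacks only simple connectivity. In finite rank we obtain this by discarding edges, and in general by passing to the universal cover.

### 4.2 Finite rank

Let $p$ be nonzero and sharp. Two halves of $p$ are in the same *sector* if they are joined by a sequence of moves in $[0,p]$ with labels strictly below $p$. For a half $x$, let $\sigma_p(x)$ be the sector of $p\circ x$.

**Lemma 4.1.** *We have $\sigma_p(x)=\sigma_p(y)$ in each of the following cases:*

1. *$x\sim_q y$ with $p\not\le q$;*
2. *some $a\in E_x\cap E_y$ is not in $W(p)$.*

*Proof.* In the first case $p\wedge q<p$, and Lemma 3.6(3) applies. The second case reduces to the first by Lemma 3.6(4). ∎

**Theorem 4.2.** *If $E$ has finite rank, then $E\cong E(X)$ for a Jordan cubing $X$ whose vertices are the halves of $E$ and whose vertex algebras are its pieces.*

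*Proof.* For each nonzero sharp $p$, choose one half of $p$ in every sector, and choose a tree $T_p$ on these representatives. Call the edge from $k+l$ to $k'+l$ with label $p$ *elementary* if $kk'$ is an edge of $T_p$. Let $X\subseteq K$ consist of all vertices and all cubes whose edges are elementary. Parallel edges of a cube are elementary simultaneously, so $X$ has flag links and satisfies (C1) and (C2).

*$X$ is connected.* We show that any two halves of $p$ are joined by elementary edges in $[0,p]$. Finite rank allows well-founded induction on $p$. By induction, a move with label $q<p$ can be replaced by elementary edges. So each sector is connected, and $T_p$ connects the sectors.

*Claim.* Let $x_0,\dots,x_n$ be a path in $X$ with labels $p_1,\dots,p_n$ that is shortest in its homotopy class relative to its ends. If $a\in E_{x_0}\cap E_{x_n}$, then $a\in W(p_i)$ for all $i$.

We use induction on $n$. Suppose $a\notin W(p_l)$. Choose $q\ge p_l$ maximal among the labels of the path. Then $a\notin W(q)$, so $\sigma_q(x_0)=\sigma_q(x_n)$ by Lemma 4.1(2).

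By maximality and Lemma 4.1(1), edges with a label other than $q$ leave $\sigma_q$ unchanged. Each edge with label $q$ moves it one step in $T_q$. A nonempty closed walk in a tree backtracks. Hence there are $i<j$ such that the $i$th edge replaces a half $k'$ of $q$ by $k$, and the $j$th edge replaces $k$ by $k'$.

Now $k\le x_i$ and $k\le x_{j-1}$, so $k$ lies in both pieces. The induction hypothesis gives $k\in W(p_m)$ for $i<m<j$. Since $k\le k^\perp$, no nonzero sharp effect is below $k$. Thus $k\le p_m^\perp$, and so $q=2k\le p_m^\perp$. We can therefore push the $i$th edge across squares until it meets the $j$th, and cancel the two. This shortens the path, a contradiction that proves the claim.

A half belongs to no $W(p)$ with $p\ne0$. Applying the claim to a loop, with $a=x_0$, shows that $X$ is simply connected. So $X$ is a cubing.

The natural map $E(X)\to E$ is additive. It is injective by the claim. It is surjective and reflects summability by Lemma 3.3. Finally, each piece is a convex $\sigma$-SEA of finite rank, hence the unit interval of an EJA by Proposition A.4. ∎

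**Note:** The vertices and pieces depend only on the addition of $E$. The edges depend on the choice of the trees $T_p$.

### 4.3 Arbitrary rank

Without finite rank the induction on $p$ is unavailable. Instead we show that a loop in $K$ becomes contractible after its edges are suitably replaced by paths.

A *chain* is a sequence of moves $\alpha=(x_0\sim_{p_1}x_1\sim_{p_2}\dots\sim_{p_n}x_n)$, where trivial moves are allowed. Let $R(\alpha)$ be the set of homotopy classes, relative to the ends, of edge paths $\gamma_1\cdots\gamma_n$ in $K$ such that $\gamma_i$ runs from $x_{i-1}$ to $x_i$ and has all labels below $p_i$.

We say that $\alpha$ *reduces to* a chain $\beta$ with the same ends if $R(\beta)\subseteq R(\alpha)$. Reduction is transitive and can be applied to a subchain. We use three reductions.

- **Subdivide.** A move with label $p$ reduces to any chain with the same ends and all labels below $p$.
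- **Merge.** If $q\le p$, then $x\sim_q y\sim_p z$ reduces to $x\sim_p z$. Indeed, any path from $x$ can be preceded by a step to $y$ and back.
- **Swap.** If $q\perp p$, then $x\sim_q y\sim_p z$ reduces to the chain $x\sim_p y'\sim_q z$ that makes the two replacements in the other order. Indeed, by Lemma 3.6(2) the relevant paths come from paths in $[0,p]$ and in $[0,q]$, and two such paths span a grid of squares.

**Lemma 4.3.** *Let $\alpha$ be a chain as above, and suppose $x_0\sim_s x_n$. Then $\alpha$ reduces to a chain of length $n$ whose $i$th label is below $p_i\wedge s$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. We first derive an auxiliary statement from the induction hypothesis.

*Absorption.* Let $1\le j<n$. A chain with labels $(r,q_1,\dots,q_j)$, where $r\le q_j$, reduces to one with labels $(q_1',\dots,q_{j-1}',q_j)$, where $q_i'\le q_i$.

Let the vertices of this chain be $y_{-1},y_0,\dots,y_j$. Choose a half $m$ of $q_j-r$ and put
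$$v=r\circ y_0+m+q_j^\perp\circ y_j.$$
Then $y_{j-1}\sim_{q_j}v\sim_{q_j}y_j$ and $y_0\sim_{r^\perp}v$. Subdivide the last move at $v$. The subchain from $y_0$ to $v$ has length $j$, so by induction it reduces to one with labels $q_i'\le q_i\wedge r^\perp$. Swap the first move past these $j$ moves. The labels are now $(q_1',\dots,q_j',r,q_j)$, and merging twice proves the statement.

Now consider the map $\rho(z)=p_1\circ z+p_1^\perp\circ x_0$ on halves. It fixes $x_0$ and $x_1$. Put $r_j=p_1\wedge p_j$. By Lemma 3.6(3),
$$x_0\sim_{p_1\wedge s}\rho(x_n)\sim_{r_n}\rho(x_{n-1})\sim_{r_{n-1}}\cdots\sim_{r_2}\rho(x_1)=x_1.$$
Subdividing the first move of $\alpha$ in this way gives the labels
$$(p_1\wedge s,\ r_n,\dots,r_2,\ p_2,\dots,p_n).$$

Absorb $r_2$ into $p_2$, then $r_3$ into $p_3$, and so on. Absorbing $r_j$ only shrinks labels that precede $p_j$, so each later absorption remains possible. We arrive at labels $(p_1\wedge s,p_2',\dots,p_n')$ with $p_i'\le p_i$.

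The last $n-1$ moves run from $\rho(x_n)$ to $x_n$, and $\rho(x_n)\sim_s x_0\sim_s x_n$ by Lemma 3.6(2). Apply the induction hypothesis to them. ∎

Taking $s=0$ shows that *if $\alpha$ is closed, then $R(\alpha)$ contains the trivial class.*

**Theorem 4.4.** *Let $E$ be a $\sigma$-SEA with a half, and let $S\subseteq E$ be finite. There exist*

- *a finite cubing $Y$ whose vertex algebras are pieces of $E$,*
- *an additive map $\pi:E(Y)\to E$ that is the inclusion on each vertex algebra, and*
- *a map $\iota:S\to E(Y)$ with $\pi\iota=\mathrm{id}$,*

*such that each subset of $S$ contained in a piece is sent into a single vertex algebra. In particular, $\iota$ preserves and reflects summability and all relations $a+b=c$ in $S$.*

*Proof.* The universal cover $X$ of $K$, with the data pulled back from $K$, is a cubing. It comes with an additive map $\pi:E(X)\to E$.

All edges of an oriented hyperplane $e$ of $X$ replace the same half $k$ of their label $p$ by the same half $k'$. A *substitution* assigns to each $e$ a path $\delta_e$ from $k$ to $k'$ in $[0,p]$, and the reversed path to the opposite orientation. Replace each edge of $e$, lying over the edge from $k+l$ to $k'+l$, by the path $\delta_e+l$ in $K$.

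The boundary of a square then becomes the boundary of a grid, which is contractible. So substituting in paths from a base vertex and lifting the result defines a map $f$ on the vertices of $X$. It preserves the underlying half. It sends the ends of an edge with label $p$ to the ends of a path with labels below $p$, along which every effect in $W(p)$ can be transported. Hence $f$ induces an additive map $f_*:E(X)\to E(X)$ that sends vertex algebras to vertex algebras and satisfies $\pi f_*=\pi$.

*Claim.* If $\pi(a)=\pi(b)$, then $f_*(a)=f_*(b)$ for some substitution.

By Lemma 3.6(4), we can transport $a$ until $a$ and $b$ are represented at vertices $u$ and $v$ over the same half. A geodesic from $u$ to $v$ projects to a closed chain. By Lemma 4.3, its edges can be replaced by paths with labels below the original ones, so that the resulting loop is contractible. The geodesic crosses each hyperplane at most once. These replacements therefore define a substitution, in which we leave all other hyperplanes unchanged. Then $f(u)=f(v)$, which proves the claim.

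For each $T\subseteq S$ contained in a piece, lift $T$ to one vertex algebra of $X$. Applying the claim finitely many times makes all lifts of each element of $S$ coincide. This defines $\iota$. Let $Y$ be the convex hull of the finitely many vertices now in use. The identifications persist in $E(Y)$ by Lemma 3.7(1). The last assertion of the theorem follows from Lemma 3.3. ∎

Together with (X3) this gives the following.

**Corollary 4.5.** *If every two members of a finite set of effects lie in a common convex subalgebra, then all of them do.*

## 5 Existence of the sequential product

Let $X$ be a Jordan cubing, and write $\circ_x$ for the standard product on $E_x$. We omit the subscript when the vertex is clear. Each $t_{xy}$ restricts to an effect algebra isomorphism between unit intervals of corners. This extends to a unital order isomorphism, hence to a Jordan isomorphism of those corners. So $t_{xy}$ preserves products, floors and norm limits on $W(p_{xy})$, and traces below $p_{xy}^\perp$.

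### 5.1 Moving effects between vertices

For an edge $xy$ with label $p$, define $\Phi_{yx}:E_x\to E_y$ by
$$\Phi_{yx}(b)=\tau_p(b)\,p+p^\perp\circ_x b,\qquad \tau_p(b)=\frac{\operatorname{tr}(p\circ_x b)}{\operatorname{tr}p}.$$
The traces are taken at $x$ and the scalar multiple of $p$ at $y$. This map is additive, unital and continuous. It fixes $W(p)$, and $0<\tau_p(b)<1$ when $b\notin W(p)$.

Around a square with labels $p$ and $q$, both composites send $b$ to
$$\tau_p(b)\,p+\tau_q(b)\,q+(p+q)^\perp\circ b.$$
By (X1), composing along any geodesic from $x$ to $y$ therefore gives a well-defined map $\Phi_{yx}$.

**Lemma 5.1.** *Let $x,y\in X_c$ and $b\in E_x$. Then $\Phi_{yx}(c)=c$ and $\Phi_{yx}(c\circ_x b)=c\circ_y\Phi_{yx}(b)$. If $c$ commutes with $b$, then it commutes with $\Phi_{yx}(b)$.*

*Proof.* It suffices to treat an edge with label $p$. Write $c=\epsilon p+c_0$ with $\epsilon\in\{0,1\}$ and $c_0\le p^\perp$. Both sides of the second identity equal $\epsilon\tau_p(b)p+c_0\circ(p^\perp\circ b)$. For the last claim, $c$ commutes with $p^\perp\circ b$ and with all multiples of $p$. ∎

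For $a,b\in E(X)$, choose $y\in X_b$, let $x$ be its gate in $X_a$, and set
$$a\circ b=a\circ_x\Phi_{xy}(b).\tag{1}$$

**Lemma 5.2.** *The effect (1) does not depend on $y$.*

*Proof.* Let $y,y'\in X_b$ span an edge with label $p$, and let $x,x'$ be their gates.

If $x=x'$, we may assume that $y'$ is the nearer to $x$. Then $\Phi_{xy}(b)=\Phi_{xy'}\Phi_{y'y}(b)=\Phi_{xy'}(b)$.

Otherwise $xx'$ lies in the same hyperplane as $yy'$, so $a\in W(p)$. The map $\Phi_{xy}$ is monotone and fixes $p$ and $p^\perp$. Since $b\in W(p)$, also $\Phi_{xy}(b)\in W(p)$. There are geodesics from $y$ to $x'$ through $x$ and through $y'$, so
$$\Phi_{xy}(b)=\Phi_{x'x}\Phi_{xy}(b)=\Phi_{x'y}(b)=\Phi_{x'y'}(b).$$
As $t_{xx'}$ preserves products, the two values of (1) agree. ∎

In particular, (1) restricts to the standard product at each vertex. The next lemma shows that it creates no further commuting pairs.

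**Lemma 5.3.** *If $X_a\cap X_b=\emptyset$, then $a\circ b\ne0$ and $a\circ b\ne b\circ a$.*

*Proof.* Take $x\in X_a$ and $y\in X_b$ at minimal distance. They are gates of each other. For a geodesic $y=y_0,\dots,y_n=x$ with labels $p_1,\dots,p_n$, put $b_i=\Phi_{y_iy}(b)$.

We claim that $b_{i-1}\notin W(p_i)$ for every such geodesic and every $i$. Otherwise choose a geodesic and a failure with $i$ least. Then $i>1$, since $y_1\notin X_b$. By minimality,
$$b_{i-1}=\lambda p_{i-1}+p_{i-1}^\perp\circ b_{i-2}\quad\text{with }0<\lambda<1.$$
Replacing $b$ by $b^\perp$ if necessary, assume $b_{i-1}\le p_i^\perp$. Then $p_{i-1}\perp p_i$, so the two edges span a square. Moreover $p_i\circ b_{i-2}=p_i\circ(p_{i-1}^\perp\circ b_{i-2})=0$. Going the other way around the square gives a failure at $i-1$, a contradiction.

Put $p=p_n$. By the claim, $b_n\ge\lambda p$ for some $\lambda>0$. Also $a\notin W(p)$, since $y_{n-1}\notin X_a$. As $a\circ b\le a$, we have $p\not\le a\circ b$. Computing at $x$,
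$$p\circ(a\circ b)\ \ge\ \lambda\,Q_pQ_{\sqrt a}\,p=\lambda\,(Q_p\sqrt a)^2\neq0,$$
because $a\not\le p^\perp$. Hence $a\circ b\notin W(p)$, and in particular $a\circ b\ne0$.

The convex set $X_{a\circ b}$ contains $x$ but not $y_{n-1}$, so it does not contain $y$. But $y\in X_{b\circ a}$. ∎

### 5.2 The classification

**Theorem 5.4.** *For every Jordan cubing $X$, the product (1) makes $E(X)$ a SEA. If $E(X)$ has finite rank, this SEA is normal.*

*Proof.* Axiom (S1) follows by choosing $y$ at a vertex containing both summands, and (S2) is clear. By Lemma 5.3, effects that commute or have product zero share a vertex. This gives (S3) and the first part of (S4).

*The second part of (S4).* Let $a\mid b$, put $d=a\circ b$, and choose $z\in X_c$. Let $y$ be the gate of $z$ in $X_b$, and let $x$ be the gate of $y$ in $X_a$. Since $X_a$ meets $X_b$, (X4) shows that $x$ is the gate of $z$ in $X_a\cap X_b$, and that $y$ lies on a geodesic from $z$ to $x$. By Lemma 5.1,
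$$a\circ(b\circ c)=a\circ_x\bigl(b\circ_x\Phi_{xz}(c)\bigr)=d\circ_x\Phi_{xz}(c).$$

Let $w$ be the gate of $z$ in $X_d$. Join $w$ to $x$ by a geodesic in $X_d$, sorted as in Lemma 3.7(2). If some label were below $d$, the last one would be. That label would be below both $a$ and $b$, so the vertex preceding $x$ would lie in $X_a\cap X_b$ and be nearer to $z$. This is impossible, so all labels are below $d^\perp$.

The effect $d\circ c=d\circ_w\Phi_{wz}(c)\le d$ can therefore be transported to $x$. Lemma 5.1 now gives
$$d\circ c=\Phi_{xw}\bigl(d\circ_w\Phi_{wz}(c)\bigr)=d\circ_x\Phi_{xz}(c).$$

*Axiom (S5).* Let $c\mid a$ and $c\mid b$. If $a\perp b$, the three effects share a vertex by (X3), so $c\mid a+b$. In general, choose $y\in X_b\cap X_c$. Its gate $x$ in $X_a$ lies in $X_c$, because $X_a$ meets $X_c$. By Lemma 5.1, $c$ commutes with $\Phi_{xy}(b)$, hence with $a\circ_x\Phi_{xy}(b)$.

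*Normality.* Assume finite rank, and let $(a_i)$ be a decreasing net. The monotone nets $\lfloor a_i\rfloor$ and $\lfloor a_i^\perp\rfloor$ are eventually constant, so we may assume they are constant. The sets $X_{a_i}$ meet pairwise, and whether $a_i\in W(p)$ depends only on these two floors. By Lemma 3.7(1), all $X_{a_i}$ therefore equal one set $Z$.

At each vertex of $Z$ the net converges in norm. The maps $t$ identify the limits with a single $a\in E(X)$. Any lower bound of the net is represented at some vertex of $Z$, so $a=\bigwedge a_i$.

By (1), $c\circ a_i$ converges in norm to $c\circ a$ at one fixed vertex. So $c\circ a=\bigwedge c\circ a_i$ by what was just shown. If $c\mid a_i$ for all $i$, then $X_c$ meets $Z$, and $c\mid a$ by normality at a common vertex. ∎

**Theorem 5.5.** *For an effect algebra $E$ of finite rank, the following are equivalent.*

1. *$E$ admits a product making it a $\sigma$-SEA.*
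2. *$E$ admits a product making it a normal SEA.*
3. *$E\cong\{0,1\}^m\times E(X)$ for some $m\ge0$ and some Jordan cubing $X$.*

*Proof.* Lemma 3.2 and Theorem 4.2 give (1)⇒(3). Theorem 5.4 gives (3)⇒(2), and (2)⇒(1) is trivial. ∎

## 6 Comparison with quantum theory

### 6.1 Tsirelson's bound holds

A *state* is an additive unital map $\omega:E\to[0,1]$. The correlation of commuting effects is
$$\langle a,b\rangle=\omega(a\circ b)-\omega(a\circ b^\perp)-\omega(a^\perp\circ b)+\omega(a^\perp\circ b^\perp).$$

**Theorem 6.1.** *Let $a_1,a_2,b_1,b_2$ be sharp effects in a $\sigma$-SEA of finite rank, with $a_i\mid b_j$ for all $i,j$. In every state,*
$$\langle a_1,b_1\rangle+\langle a_1,b_2\rangle+\langle a_2,b_1\rangle-\langle a_2,b_2\rangle\le2\sqrt2.$$

*Proof.* Write $a^+=a$ and $a^-=a^\perp$. The eight effects $a_1^\pm\wedge a_2^\pm$ and $b_1^\pm\wedge b_2^\pm$ commute with all four given effects, and hence with each other. The left-hand side splits as a sum over the atoms $z$ of the finite Boolean algebra they generate.

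If $z$ is below one of the eight, then both outcomes of one party are certain on $z$, and its contribution is at most $2\omega(z)$.

At most one atom $z$ remains, and we pass to $[0,z]$. Here all eight meets vanish. So there is no factor $\{0,1\}$, and the corner is $E(X)$ for a Jordan cubing. No hyperplane has edges in both $X_{a_1}$ and $X_{a_2}$, since its label would lie below one of the meets. The same holds for $b_1,b_2$.

Choose $x_{ij}\in X_{a_i}\cap X_{b_j}$ so that the geodesic quadrilateral $x_{11}x_{12}x_{22}x_{21}$ has least perimeter. We just saw that no hyperplane crosses opposite sides. None crosses adjacent sides either, for then replacing their common corner by the median of it and its two neighbours would reduce the perimeter. A hyperplane cannot cross only one side. So the quadrilateral is a point, and all four effects lie in one EJA.

There Tsirelson's usual argument applies. Write $*$ for the Jordan product, and put $A_i=2a_i-z$ and $B_j=2b_j-z$. By Cauchy–Schwarz,
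$$\omega(A_1*(B_1+B_2))+\omega(A_2*(B_1-B_2))\le\sqrt{\omega(z)}\sum_\pm\sqrt{\omega((B_1\pm B_2)^2)}\le2\sqrt2\,\omega(z).\qquad∎$$

### 6.2 Hilbert space is not forced

**Proposition 6.2.** *There is a normal SEA, glued from eight copies of the real symmetric $3\times3$ matrices, whose sharp effects admit no additive unital map to the projections of a nonzero Hilbert space.*

*Proof.* Let $X$ be the cube with vertex set $\{0,1\}^3$, and put these matrices at each vertex. Label the edges in direction $i$ by $e_{ii}$. Let all maps $t$ be the identity, except on the edge from $(1,1,0)$ to $(1,1,1)$, where we conjugate by $\operatorname{diag}(1,-1,1)$. Condition (C2) involves only diagonal matrices, so this is a Jordan cubing. By Theorem 5.4, $E(X)$ is a normal SEA.

Suppose $\rho$ is a map as in the statement. By Gleason's theorem it extends at each vertex $x$ to a linear map $\rho_x$. This map preserves squares, so it is a Jordan homomorphism. Put $P_i=\rho(e_{ii})$ and $u_{ij}=P_i\,\rho_x(e_{ij}+e_{ji})\,P_j$. The Jordan relations show that $u_{ij}$ is a unitary from the range of $P_j$ to that of $P_i$, and that $u_{13}=u_{12}u_{23}$.

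The gluing makes $u_{13}$ depend only on $(x_1,x_3)$, and $u_{23}$ only on $(x_2,x_3)$. The operator $u_{12}$ is independent of $x_3$, except for a change of sign when $x_1=x_2=1$. Set
$$A_i=u_{13}(i,0)^*u_{13}(i,1),\qquad B_j=u_{23}(j,0)^*u_{23}(j,1).$$
Then $A_0=B_0=A_1$ and $A_0=B_1$, while $A_1=-B_1$. These are unitaries on the range of $P_3$, so $P_3=0$. Hence all $P_i$ vanish, contradicting $\rho(1)=1$. ∎

## 7 Conclusion

In finite rank, the effect algebras allowed by the axioms of Gudder and Greechie together with $\sigma$-continuity are built from Boolean algebras and Euclidean Jordan algebras. The only further freedom is the gluing, which must follow a CAT(0) cube complex. Convexity of the non-Boolean part means that this complex is a point. In arbitrary rank, the same gluing describes every finite configuration of effects.

Two questions are left open.

- Is there a global form of Theorem 4.4, in which the cube complex is replaced by a non-discrete median space?
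- Theorem 5.5 classifies the underlying effect algebras. Can one also classify all sequential products on a given $E(X)$?

## A Convex pieces of finite rank

The theorem of [16] assumes finite dimension and continuity in the first argument, and our pieces need have neither property. We follow the reduction to rank two used in [1, 16], and treat rank two by a Banach space argument.

Let $E$ be a convex $\sigma$-SEA of finite rank. We use these results of [15]:

- $E$ is the unit interval of a complete order unit space $V$.
- For $a\ge0$, the map $L_a=a\circ(\cdot)$ extends to a positive linear map. It is an order automorphism when $a$ is *invertible*, meaning interior to the cone.
- Each effect lies in a commutative subalgebra $C(\Omega)$ with $\Omega$ basically disconnected.

Finite rank forces $\Omega$ to be finite. So every element of $V$ is a finite linear combination of orthogonal *atoms*, that is, minimal nonzero sharp effects. The atoms generate exactly the extreme rays of the cone. For an atom $p$ we have $p\circ a=\omega_p(a)p$, where $\omega_p$ is a state.

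**Lemma A.1.** *Decreasing sequences of positive elements converge in norm.*

*Proof.* We may assume $b_n\downarrow0$. Then $\omega_p(b_n)\to0$ for every atom $p$. Each element of $V$ attains its norm at some $\pm\omega_p$. The Rainwater–Simons theorem [10] says that a bounded sequence converging pointwise on such a set of functionals converges weakly. So $b_n\to0$ on all states, and the convergence is uniform by Dini's theorem. ∎

**Lemma A.2.** *If $p\ne q$ are atoms, every sharp effect strictly between $0$ and $p\vee q$ is an atom.*

*Proof.* We first show that if $s$ is sharp and $u\not\le s$ is an atom, then $(s\vee u)-s$ is an atom. Work in the corner of $s\vee u$, where $s+u$ is invertible, and put $g=L_{s+u}^{-1}$. Then $gu=\lambda v$ for an atom $v$. Since $gs=1-\lambda v$ is positive and not invertible, $\lambda=1$.

If $s'>s$ is sharp, then $gs'\ge v^\perp$, and $gs'$ is not below a multiple of $v^\perp$. So $gs'$ is invertible, and $s'=1$. This proves the assertion.

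Now let $r=p\vee q$. Then $p$ is maximal among the sharp effects strictly below $r$. For any other atom $u\le r$ we thus have $u\vee p=r$, so $u$ is maximal as well. ∎

**Lemma A.3.** *If every sharp effect other than $0$ and $1$ is an atom, and $\dim V>2$, then $V$ is order isomorphic to a spin factor, with the same unit.*

*Proof.* Every positive non-invertible element is a multiple of an atom. Call an atom $p$ *$\epsilon$-split* if there are $r,s\ge0$ with $\|r\|,\|s\|>1-\epsilon$ and $\|p-r-s\|<\epsilon$.

*Step 1: some atom fails to be $\epsilon$-split for some $\epsilon$.* Suppose not. Let $b$ be invertible with $\|b\|>\frac12$. Choose an atom $p$ and $\theta>\frac12$ such that $b-\theta p$ is invertible. For a sufficiently fine splitting of $p$, the element $b-\theta(r+s)$ is invertible, and $\theta r$ and $\theta s$ have norm greater than $\frac12$.

Then $b'=b-\theta r\le b$ is invertible, $\|b'\|>\frac12$ and $\|b-b'\|>\frac12$. Iterating contradicts Lemma A.1.

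*Step 2: extreme rays in the ultrapower.* Let $\tilde V$ be the ultrapower of $V$ along a free ultrafilter on $\mathbb N$. It is an order unit space whose non-invertible positive elements are the multiples of classes $P=[p_n]$ of sequences of atoms. We claim that if $P$ is not on an extreme ray, then for each $\epsilon$ almost every $p_n$ is $\epsilon$-split.

There is a plane that meets the cone in a quadrant with $P$ in its interior. Write $P=R+S$ with $R,S$ on the two edges. For $c<1$, neither $R$ nor $S$ is below $cP$. As the cone is closed, neither is below $c(P+tP^\perp)$ for some $t>0$.

The automorphism $T=[L_{p_n+tp_n^\perp}]$ fixes $P$ and sends $1$ to $P+tP^\perp$. Thus $P=T^{-1}R+T^{-1}S$, and both terms have norm greater than $c$. This proves the claim.

Conversely, an atom that is $\epsilon$-split for all $\epsilon$ is a sum of two positive elements of norm at least $1$ in $\tilde V$, so it is not extreme there. Let $G$ be the set of atoms that remain extreme in $\tilde V$. We conclude that $G$ is nonempty and relatively open. Its set of rays is invariant under order automorphisms.

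*Step 3: attraction.* Let $p\in G$, $0\le a\le1$ and $t_n\to0$. The class $[L_{p+t_np^\perp}a]$ is below $p$, hence a multiple of $p$, and applying $\omega_p$ identifies the multiple. Therefore
$$L_{p+tp^\perp}a\to\omega_p(a)p\qquad(t\to0).$$
For an atom $q\ne p^\perp$ we have $\omega_p(q)>0$. So automorphisms move the ray of $q$ arbitrarily close to that of $p$, and $q\in G$. Repeating this with a third atom in place of $p$ shows that $G$ contains all atoms.

For distinct atoms $u,v$, the automorphism $L_{u+v}^{-1}$ sends $u,v$ to complementary atoms. By conjugation we get automorphisms that fix the rays of $u$ and $v$, and move any given extreme ray other than that of $v$ as close as we like to that of $u$.

*Step 4: transitivity.* Let $p,q$ be atoms, and consider the ordered pair of rays of $q$ and $q^\perp$. If the second ray is that of $p$, first move it away by an automorphism. By Step 3 we can move the first ray close to that of $p$ while fixing the second. We can then move the second close to that of $p^\perp$ while fixing the first. Precomposing with a suitable $L_{\alpha q+\beta q^\perp}$ gives an automorphism $g$ with $\|gq-p\|$ and $\|gq^\perp-p^\perp\|$ as small as we like.

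Applying this termwise shows that the unital order automorphisms of $\tilde V$ act transitively on the classes $[p_n]$. So all these classes are extreme.

*Step 5: a centre.* Give $V/\mathbb R1$ the norm equal to the diameter of the spectrum. Its unit vectors are the classes of atoms. By Step 4 its ultrapower is strictly convex, so it is uniformly convex. (This parallels a familiar argument for almost transitive Banach spaces.) Hence $\tilde V$ is reflexive.

By the Ryll-Nardzewski theorem, the unital order automorphisms of $\tilde V$ fix a state $\tau$. Transitivity gives $\tau(p)=\tau(p^\perp)=\frac12$ for every atom $p$.

*Step 6: ellipses.* The linear map $a\mapsto2\tau(a)1-a$ sends each atom to its complement, so it is an order automorphism. Conjugating by $L_e$ gives, for each invertible $e$, an automorphism $a\mapsto2\tau(L_e^{-1}a)e-a$. This preserves every subspace containing $e$.

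Two non-proportional invertible elements span a plane that meets the cone in a quadrant. If $e$ is their coordinatewise geometric mean in that quadrant, the automorphism exchanges their rays. So the cone of every three-dimensional subspace containing $1$ is homogeneous. It is also strictly convex. A three-dimensional homogeneous cone is simplicial or a Lorentz cone [13], so it is a Lorentz cone.

For $y\in\ker\tau$ we have $1+y\ge0$ exactly when $\|y\|\le1$. Thus every plane in $\ker\tau$ has an elliptical unit ball. So $\ker\tau$ is a Hilbert space, and $V=\mathbb R1\oplus\ker\tau$ is a spin factor. ∎

**Proposition A.4.** *A convex $\sigma$-SEA of finite rank is isomorphic, as an effect algebra, to the unit interval of an EJA.*

*Proof.* Following [1], put $D_p=\frac12(\mathrm{id}+L_p-L_{p^\perp})$ for each atom $p$. For distinct atoms $p,q$ and $r=p\vee q$ we have $L_{p^\perp}q=L_{r-p}q$, so
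$$D_pq=\tfrac12\bigl(q+\omega_p(q)p-\omega_{r-p}(q)(r-p)\bigr).$$
By Lemmas A.2 and A.3, the corner of $r$ is $\mathbb R^2$ or a spin factor. There each atom has a unique state taking the value $1$ on it. So the displayed expression is the Jordan product of $p$ and $q$ in that corner. In particular $D_pq=D_qp$, and likewise $\omega_p(q)=\omega_q(p)$.

Since the atoms span $V$, there are therefore a commutative bilinear product and a symmetric bilinear form with $p*b=D_pb$ and $(p,b)=\omega_p(b)$. The unit of the product is $1$.

For $a=\sum\lambda_ip_i$ with orthogonal atoms $p_i$ we get $a*a=\sum\lambda_i^2p_i$. The operators $D_{p_i}$ commute by (S4). So multiplication by $a$ commutes with multiplication by $a*a$, which is the Jordan identity. Also $-1\le a\le1$ implies $0\le a*a\le1$. A complete order unit space with such a Jordan product is a JB-algebra [1, Theorem 1.11].

Finally, $(a,a)=\sum\lambda_i^2$, and the number of terms is at most $(1,1)$. So $V$ has an equivalent Hilbert norm. A reflexive JB-algebra is a finite direct sum of finite-dimensional algebras and spin factors (see [4, Section 4]). ∎
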